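\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\bS{{\mathbb S}}
\def\uu{{\mathcal U}}
\def\pp{{\mathcal P}}
\def\Gal{{\rm Gal}}
\def\trapk{{\rm Trap}(\Omega_K)}
\def\gen#1{\langle #1\rangle}
\def\ov{\overline}

\title{Lens Rigidity in Scattering by Analytic Obstacles\\ with Arbitrary Trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Obstacles are known to be determined by the travelling times of billiard trajectories under convexity assumptions, or under non-degeneracy conditions combined with restrictions on the trapped set. We remove these assumptions for obstacles in $\R^d$, $d\geq3$, with real-analytic boundaries. For almost every incoming ray, if two such obstacles give it the same travelling time, then they give it the same trajectory. Thus the travelling times on any small open set of rays determine every component that these rays hit. An analytic obstacle whose trapped set has measure zero is determined, among all analytic obstacles, by its travelling times and also by its scattering length spectrum.
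\end{abstract}

\section{Introduction}

By an {\it obstacle} we mean a compact domain $K\subset\R^d$, possibly disconnected, with smooth boundary and connected complement. It is {\it analytic} if $\partial K$ is real-analytic. Put $\Omega_K=\ov{\R^d\setminus K}$. All obstacles will lie in the interior of a fixed ball $M=\{|x|\leq R\}$ with boundary $S_0$. Let $\bS^*_+(S_0)$ be the set of inward unit vectors $\sigma=(q,v)$ based on $S_0$. We write $\gamma_K(\sigma)$ for the billiard trajectory issued from $\sigma$, followed until it leaves $M$. Its length $t_K(\sigma)$ is the {\it travelling time}. The {\it trapped set} $\trapk$ consists of the unit vectors over $\Omega_K$ whose forward or backward trajectory is bounded.

A ray with incoming direction $\omega$, reflection points $x_1,\dots,x_k$ and outgoing direction $\theta$ has {\it sojourn time}
\begin{equation}\label{soj}
T=\omega\cdot x_1+\sum_{j<k}|x_{j+1}-x_j|-\theta\cdot x_k .
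\end{equation}
The {\it scattering length spectrum} (SLS) assigns to $(\omega,\theta)$ the set of sojourn times of all generalized rays with these directions (see \cite{PS}). Two obstacles have {\it almost the same} travelling times, or SLS, if these data agree for almost all $\sigma$, or for almost all $(\omega,\theta)$.

The inverse problem is to recover $K$ from such data. Livshits' example (see \cite{M}, \cite{NS3}) shows that part of an obstacle can be hidden from all incoming rays, so the most one can ask for is the part that the rays reach. Noakes and Stoyanov treated finite disjoint unions of strictly convex bodies in \cite{NS1} and \cite{NS2}; for a Riemannian version see \cite{GNS}. Stoyanov \cite{St3} proved uniqueness for non-convex obstacles under conditions on trapped rays and on conjugate points.

The work closest to ours is \cite{St2}. It proves that the SLS determines an analytic obstacle, provided that some non-degeneracy conditions hold and that the trapped rays do not disconnect the set of incoming rays. A condition of the latter kind allows one to deform a given ray to a ray that misses the obstacle. It fails when, for instance, a cavity is entered only by a family of rays bounded by trapped ones. For analytic Riemannian metrics, lens rigidity was proved by Vargo \cite{V}, again under a non-trapping assumption.

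Our result makes no assumption on convexity, conjugate points, general position or the topology of the trapped set.

\begin{theorem}\label{main}
Let $K$ and $L$ be analytic obstacles in $\R^d$, $d\geq3$.

(a) For almost every $\sigma\in\bS^*_+(S_0)$ the following holds: if $t_K(\sigma)=t_L(\sigma)$, then $\gamma_K(\sigma)=\gamma_L(\sigma)$, and every component of $K$ met by this trajectory is a component of $L$.

(b) If $K$ and $L$ have almost the same travelling times or almost the same SLS, then $\gamma_K(\sigma)=\gamma_L(\sigma)$ for almost all $\sigma$. If in addition $\trapk$ has measure zero, then $K=L$.
\end{theorem}

\begin{definition}
A trajectory is {\it simply reflecting} if it enters $M$ transversally, is nowhere tangent to the obstacle, and leaves $M$ after finitely many reflections.
\end{definition}

Theorem \ref{main} will be derived from a local statement. Only the function $t_K$ is used in it; exit points and exit directions are not part of the data.

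\begin{theorem}\label{local}
Let $K$ and $L$ be analytic obstacles in $\R^d$, $d\geq3$, and let $\gamma_K(\sigma_0)$ and $\gamma_L(\sigma_0)$ be simply reflecting. If $t_K=t_L$ near $\sigma_0$, then $\gamma_K(\sigma)=\gamma_L(\sigma)$ near $\sigma_0$.
\end{theorem}

We do not treat $d=2$, nor boundaries that are merely smooth.

In the proof the reflection points are regarded as elements of a differential field of functions of the incoming line. We show that they are as independent as possible: in the sense of Galois theory on algebraic components of $\partial K$, and in the sense of transcendence on the others. The geometric input is that two disjoint components always have a common tangent line at which their normals are neither parallel nor orthogonal.

Several of the ideas have precedents. Tangent rays are the main tool in \cite{NS2}. Complexified billiards were used by Glutsyuk \cite{G} in work on Ivrii's conjecture (on which see also the recent preprint \cite{Iv}), and algebraic billiard correspondences were studied by Weinreich \cite{W}. The fact that, for $d\geq3$, reflection usually destroys tangency to a hypersurface underlies Berger's theorem on caustics \cite{B}. The study of intermediate fields is in the spirit of Ritt \cite{R}. Our relation of linking is non-orthogonality of strongly minimal sets in model theory (cf. \cite{HI}).

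Sect. 2 contains geometric and algebraic preparations. Theorem \ref{local} is proved in Sect. 3 and Theorem \ref{main} in Sect. 4. The proof of one geometric proposition is deferred to the Appendix.

\section{Preliminaries}

\noindent{\bf Standing Assumption.} $K$ and $L$ are analytic obstacles in $\R^d$, $d\geq3$, and $n=d-1$. Whatever is proved for $K$ also holds for $L$.

\medskip

A {\it mirror} is a connected compact real-analytic hypersurface $\Sigma\subset\R^d$. We use the same letter for a small complexification of it. Its second fundamental form $II$ is definite somewhere, hence non-degenerate on a dense open set. The {\it mirrors of $K$} are the components of $\partial K$; none of them encloses another. A mirror is {\it algebraic} if it lies in an algebraic hypersurface, and {\it transcendental} otherwise. The Zariski closure of an algebraic mirror is irreducible of degree at least $2$.

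\subsection*{Complex lines}
Extend the scalar product bilinearly to $\C^d$ and let
$$\Lambda=\{l=(v,p): v\cdot v=1,\ v\cdot p=0\}$$
be the variety of oriented lines $p+\C v$. Put $\beta(l)=R^2-p\cdot p$. This function vanishes on the lines tangent to $S_0$ and is positive on the real lines meeting $K$. If $l$ meets a mirror at $x$, then $\rho_xl$ denotes the reflected line.

Choosing the axes generically, we write lines as $x_i=a_is+b_i$ $(i\leq n)$, where $s=x_d$. A covector $\eta$ on $\Lambda$ is {\it focal} if the $2\times n$ matrix with rows $(\eta(\partial_{a_i}))$ and $(\eta(\partial_{b_i}))$ has rank at most one. Equivalently, $\eta$ annihilates the family of lines through some point of $l$, possibly at infinity. A tangency is {\it simple} if $II(v,v)\neq0$. The lines simply tangent to a mirror locally form a smooth hypersurface of $\Lambda$. Its conormal is focal: the two factors of the rank one matrix represent the point of tangency and the normal at that point.

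\begin{definition}
A {\it test configuration} for a pair of mirrors $(\Sigma_*,\Sigma)$ consists of an open set $U\subset\Lambda$, a smooth complex hypersurface $\Delta\subset U$, and two distinct points $y,y'$, holomorphic in $l\in U$, at which $l$ meets $\Sigma$ transversally, such that:

(i) for $l\in\Delta$, the line $\rho_yl$ is simply tangent to $\Sigma_*$ at a point other than $y$;

(ii) the conormals of $\Delta$ and of $\{\rho_{y'}l:l\in\Delta\}$ are nowhere focal.
\end{definition}

The next proposition is proved in the Appendix.

\begin{proposition}\label{test}
Let $\Sigma_*$ and $\Sigma$ be mirrors of $K$.

(a) The pair $(\Sigma_*,\Sigma)$ has a test configuration unless $\Sigma_*=\Sigma$ is an ellipsoid. If $\Sigma_*\neq\Sigma$, there is a real line tangent to both mirrors such that $l$, $\rho_yl$, $\rho_{y'}l$ can be taken arbitrarily close to it.

(b) The pair $(S_0,\Sigma)$ has a test configuration unless $\Sigma$ is an ellipsoid $x\cdot x+\lambda(x)^2=R^2$ with $\lambda$ affine. If $\Sigma$ has this form with $\lambda$ non-constant, and $y,y'$ are the two points of a generic line $l$ on $\Sigma$, then $\beta(\rho_yl)\beta(\rho_{y'}l)$ is not the square of a rational function of $(l,y)$.
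\end{proposition}

\subsection*{Differential fields}
We work in a universal domain $\uu\supset\C$, that is, a sufficiently saturated differentially closed field with $2n$ commuting derivations (\cite{Ko}, \cite{Mc}). From now on a {\it line} is a point $l\in\Lambda(\uu)$ whose coordinates $(a,b)$ have non-zero Jacobian. It defines derivations $\partial_l=(\partial_a,\partial_b)$, which span the same $\uu$-space as the given ones.

A {\it differential field} is a subfield $F\supset\C$, of cardinality at most that of $\C$, which contains a line $l$ and is stable under $\partial_l$. This does not depend on the choice of $l$ in $F$. We write $F\gen x$ for the differential field generated by $F$ and $x$, and $\ov F$ for the algebraic closure. Automorphisms of $\uu$ are required to fix $\C$ and to preserve the span of the derivations.

We use the following standard facts. Differential extensions of $F$ of the same cardinality embed in $\uu$. Differential isomorphisms over $F$ extend to automorphisms. An element fixed by all automorphisms over $F$ belongs to $F$. Finally (cf. \cite[Ch. II]{Ko}):
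\begin{equation}\label{const}
\parbox{0.85\textwidth}{A subfield stable under a family of derivations and the common kernel of these derivations are linearly disjoint over their intersection.}
\end{equation}

For a mirror $\Sigma$, let $F_\Sigma$ be the field of meromorphic functions on $\Sigma$ generated over $\C$ by the coordinates and by all derivatives of $x_d$ with respect to $x_1,\dots,x_n$. The field $F_\Sigma(v)$ of functions on $\Sigma\times\bS^{n}$ contains the line through $x$ with direction $v$, and is generated over that line by $x$ as a differential field. A {\it point of $l$ on $\Sigma$} is the image of $x$ under a differential embedding $F_\Sigma(v)\to\uu$ taking that line to $l$. Let $X_\Sigma(l)$ be the set of these points. Distinct elements of $X_\Sigma(l)$ are called {\it siblings}.

Every germ of a transversal intersection point of a variable line with $\Sigma$ is a point in this sense. If $x\in X_\Sigma(l)$, then $x\in X_\Sigma(\rho_xl)$ and $\C(l)\gen x=\C(\rho_xl)\gen x$. The derivations
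$$P_i=\partial_{a_i}-s\,\partial_{b_i},\qquad s=x_d,$$
turn the line about $x$ and annihilate the image of $F_\Sigma$.

If $\Sigma$ is algebraic of degree $m$, then $X_\Sigma(l)$ consists of the $m$ intersections of $l$ with the Zariski closure. Algebraic mirrors with the same closure will be called {\it equivalent}. We recall a classical fact (cf. \cite{H}):
\begin{equation}\label{mono}
\parbox{0.85\textwidth}{For inequivalent algebraic mirrors, the Galois group of their points over $\C(l)$ is the product of the full symmetric groups.}
\end{equation}
Indeed, a generic plane section shows that the monodromy around the tangent lines of one mirror is a transposition of its points, and is trivial for the other mirrors. Over unoriented lines each group is doubly transitive, hence symmetric. It remains to note that a normal subgroup of a symmetric group containing a transposition is the whole group.

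\begin{proposition}\label{minimal}
Let $\Sigma$ be transcendental and $x\in X_\Sigma(l)$.

(a) If $x$ is transcendental over a differential field $F\ni l$, then $F$ and $\C(l)\gen x$ are linearly disjoint over $\C(l)$.

(b) The point $x$ is transcendental over $\C(l)$, and also over $\C(l)\gen{x'}$ for every point $x'\neq x$ of $l$ on any mirror $\Sigma'$.
\end{proposition}

\begin{proof}
(a) Let $C$ be the field of constants of $F$. We claim that the common kernel of the $P_i$ in $F(s)$ is $C(x)$. Expand an element $r$ of the kernel as $\sum_{j\geq0}r_js^{N-j}$. Then
$$\partial_{b_i}r_0=0,\qquad \partial_{b_i}r_{j+1}=\partial_{a_i}r_j .$$
Hence $r_j\in F_0[b]$, where $F_0$ is the common kernel of the $\partial_{b_i}$ in $F$. A rational function is defined over the field generated by its Laurent coefficients, so $r\in F_0(b,s)=F_0(x)$. The coordinates of $x$ are algebraically independent over $F_0$, and $P_i$ acts on $F_0(x)$ by applying $\partial_{a_i}$ to the coefficients. Writing $r$ in lowest terms with one coefficient equal to $1$, we see that all its coefficients are constants. This proves the claim.

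By (\ref{const}), $F(s)$ and $CF_\Sigma$ are linearly disjoint over $C(x)$. Also by (\ref{const}), $C$ and $F_\Sigma$ are linearly disjoint over $\C$. Thus $F(s)$ and $F_\Sigma$ are linearly disjoint over $\C(x)$. Adjoining $v$, we find that $F(s)$ and $\C(l)\gen x$ are linearly disjoint over $\C(l)(s)$. As $s$ is transcendental over $F$, (a) follows.

(b) The field $\C(x,v)$ has transcendence degree $2n+1$, which gives the first assertion. Suppose that $x$ is algebraic over $F_{\Sigma'}(v)$. Then $F_{\Sigma'}(x)$ has transcendence degree at most $n$ over $F_{\Sigma'}$. The derivations $P'_i$ associated with $x'$ annihilate $F_{\Sigma'}$, and act on $F_\Sigma$ as $(s-s')\partial_{b_i}$. So suitable linear combinations of them act on $F_\Sigma$ as $\partial/\partial x_1,\dots,\partial/\partial x_n$. By (\ref{const}), $F_\Sigma$ and $F_{\Sigma'}$ are linearly disjoint over $\C$. Hence $\C(x)$ has transcendence degree at most $n$, and $\Sigma$ is algebraic, a contradiction.
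\end{proof}

We record three consequences.

\begin{itemize}
\item[(C1)] If $\Sigma$ is transcendental, then $\C(l)\gen x$ is a regular extension of $\C(l)$. For every $F\ni l$ there are points of $X_\Sigma(l)$ transcendental over $F$, and they are all conjugate over $F$.
\item[(C2)] Let $x,x'$ be points on mirrors of two lines in $F$, both transcendental over $F$. If $x'$ is algebraic over $F\gen x$, then $x$ is algebraic over $F\gen{x'}$. (Otherwise apply (a) to $F\gen{x'}$.)
\item[(C3)] For every mirror, all ordered pairs of siblings are conjugate over $\C(l)$.
\end{itemize}

Let $h$ be one of $2n$ local coordinates, holomorphic or formal. Let $\pp$ be the field of Puiseux series in $h$ whose coefficients are algebraic over the power series in the other coordinates. It is algebraically closed, and the {\it monodromy} $\mu:h^\alpha\mapsto e^{2\pi i\alpha}h^\alpha$ commutes with the derivations.

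\begin{proposition}\label{focal}
Suppose that the coordinates $(a,b)$ of a line $l$ form another system of local coordinates, and that $dh$ at the origin is not focal for $l$. Then $\mu$ fixes every point $x\in\pp^d$ of $l$ on any mirror.
\end{proposition}

\begin{proof}
The coordinate $s$ of $x$ satisfies $\partial_{a_i}s=s\,\partial_{b_i}s$. Replacing $s$ by $1/s$ and interchanging $a$ and $b$ if necessary, we may assume that $s$ has no negative exponents. Let $s_0$ be its constant term. If $\mu s\neq s$, let $\alpha$ be the least non-integer exponent in $s$. Comparing the coefficients of $h^{\alpha-1}$ gives $\partial_{a_i}h=s_0\,\partial_{b_i}h$ on $\{h=0\}$ for all $i$. Then $dh$ is focal, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{local}}

\subsection*{Reflections at two siblings}
For a line $l$, let $A(l)$ be the Galois extension of $\C(l)$ generated by all points of $l$ on algebraic mirrors of $K$. A sphere centred at the origin will be called {\it central}; $K$ has at most one such mirror. We also need two {\it exit fields}. The first is $B_1(l)=\C(l)(\sqrt{\beta(l)})$. The second, $B_2(l)$, is defined when $K$ has a central sphere, by adjoining to $B_1(l)$ the points of $l$ on that sphere.

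\begin{lemma}\label{pair}
Let $\Sigma$ be a mirror of $K$ and let $y,y'\in X_\Sigma(l)$ be siblings.

(a) Let $\Sigma$ be algebraic. Let $B=A$, or let $B\in\{B_1,B_2\}$ and $\Sigma$ not be a central sphere. Then $A(l)B(\rho_yl)$ and $A(l)B(\rho_{y'}l)$ are linearly disjoint over $A(l)$. For $B=A$, the Galois group of the first over $A(l)$ is the product of the symmetric groups of the distinct sets $X_{\Sigma_*}(\rho_yl)\setminus\{y\}$, where $\Sigma_*$ runs over the algebraic mirrors of $K$. For $B=B_i$ it is $\Z_2^i$.

(b) Let $y$ be transcendental over a differential field $F\ni l$. Then no point of $\rho_yl$ on an algebraic mirror of $K$ belongs to $F\gen y$.
\end{lemma}

\begin{proof}
Let $\Sigma_*$ be an algebraic mirror such that $(\Sigma_*,\Sigma)$ has a test configuration. By (C3) we may identify $(l,y,y')$ with this configuration, and expand in Puiseux series along $\Delta$. By Proposition \ref{focal}, the monodromy $\mu_{\Sigma_*}$ fixes $y$, $y'$, and all points of $l$ and of $\rho_{y'}l$ on algebraic mirrors, including $S_0$. On $\rho_yl$ it transposes two points of $\Sigma_*$ and fixes all other points on algebraic mirrors.

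(a) Let $B=A$. By (\ref{mono}), the product in the statement is the Galois group of $A(\rho_yl)$ over $\C(l)(y)$. Adjoining $A(l)$ replaces it by a normal subgroup. This subgroup contains the $\mu_{\Sigma_*}$, so by Proposition \ref{test}(a) it contains a transposition in every non-trivial factor. It is therefore the whole product. The same argument applies when we next adjoin $A(\rho_{y'}l)$.

Let $B=B_1$. Since $\beta(\rho_yl)$ and $\beta(\rho_{y'}l)$ are conjugate over $\C(l)$, it suffices to show that their product $\chi$ is not a square in $A(l)$. If $(S_0,\Sigma)$ has a test configuration, then $\mu_{S_0}$ fixes $A(l)$ and changes the sign of $\sqrt\chi$.

Otherwise $\Sigma$ is an ellipsoid and $\chi$ is not a square in $\C(l)(y)$, by Proposition \ref{test}(b). If $\chi$ were a square in $A(l)$, then by (\ref{mono}) it would equal, up to a square, a non-empty product of discriminants of other mirrors. It would then have odd order along the tangent lines of some mirror $\Sigma_*\neq\Sigma$ of $K$. But near a real common tangent of $\Sigma_*$ and $\Sigma$, both $\rho_yl$ and $\rho_{y'}l$ are close to that real line, so $\chi$ is finite and non-zero there.

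Let $B=B_2$, and let $\Sigma_*$ be the central sphere. The element $\mu_{\Sigma_*}$ changes the sign of the square root that defines the points of $\rho_yl$ on $\Sigma_*$, and fixes the other three square roots. The same holds with $y$ and $y'$ interchanged. This reduces the assertion to the case $B=B_1$.

(b) We may assume $F=\ov F$. By Proposition \ref{minimal}(a), $F\gen y$ is regular over $\ov{\C(l)}\gen y$. So if a point of $\rho_yl$ on $\Sigma_*$ lies in $F\gen y$, it lies in $\ov{\C(l)}\gen y$. The latter field is Galois over $\C(l)\gen y$, and by (C1) all points of $X_{\Sigma_*}(\rho_yl)$ are conjugate over $\C(l)\gen y$. Hence they generate a field $E\gen y$ with $E$ finite over $\C(l)$. Conjugating $y$ to $y'$ over $\ov{\C(l)}$, we see that $E\gen{y'}$ is generated over $\C(l)\gen{y'}$ by $X_{\Sigma_*}(\rho_{y'}l)$. Thus $\mu_{\Sigma_*}$ fixes $E$, and so it fixes $E\gen y$, a contradiction.
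\end{proof}

A {\it slot} is a pair $(\Sigma,l)$ with $\Sigma$ transcendental. Slots $(\Sigma,l)$ and $(\Sigma',l')$ are {\it linked} if, for some differential field $F\ni l,l'$, there are $x\in X_\Sigma(l)$ and $x'\in X_{\Sigma'}(l')$, both transcendental over $F$, with $x'$ algebraic over $F\gen x$. By (C1) and (C2), the field $F$ may be enlarged at will, and linking is an equivalence relation. It is preserved by automorphisms.

\begin{lemma}\label{fold}
Let $\Sigma,\Sigma_*$ be mirrors of $K$ with $\Sigma_*$ transcendental, and let $y,y'\in X_\Sigma(l)$ be siblings. Then $(\Sigma_*,\rho_yl)$ and $(\Sigma_*,\rho_{y'}l)$ are not linked.
\end{lemma}

\begin{proof}
Put $l_1=\rho_yl$, $l_1'=\rho_{y'}l$ and $Z=\C(l)\gen{y,y'}$.

{\it Step 1: a formal copy of $\Sigma_*$ tangent to $l_1$.}
The tangent lines of $\Sigma_*$ are Zariski dense in $\Lambda$. Otherwise they would fill an open piece of an algebraic hypersurface, whose conormal would give the point of tangency as a rational function of the line; then $\Sigma_*$ would be algebraic. Hence $\C(\Lambda)$ is a subfield of the field $Q$ of functions on the unit tangent bundle of $\Sigma_*$ generated by $F_{\Sigma_*}$ and the tangent vector.

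Let $z$ be an embedding of $Q$ into an extension field of $Z$ that sends the tangent line to $l_1$; derivations are ignored here. The images of the Taylor coefficients define a formal hypersurface $S_z$, to which $l_1$ is simply tangent. Let $\eta_z$ be the conormal at $l_1$ of its family of tangent lines. The Jacobian matrix $\partial l_1/\partial l_1'$ has entries in $Z$, and allows us to regard $\eta_z$ as a covector at $l_1'$. We claim that $z$ can be chosen so that $\eta_z$ is not focal for $l_1'$.

Let $Y$ be the Zariski closure of the set of triples (tangent line, point of tangency, tangent hyperplane) of $\Sigma_*$. It is irreducible and dominates $\Lambda$. A test configuration for $(\Sigma_*,\Sigma)$ gives a point $e\in Y$. By (C3), it also embeds $Z$ in the meromorphic germs at the line of $e$. The field of meromorphic germs on an irreducible analytic branch of $Y$ at $e$ therefore contains both $Z$ and $\C(Y)$, compatibly over $\C(l_1)$. One of the $2\times2$ minors in question is holomorphic and non-zero at $e$, so it is a non-zero element of this field. Extending the embedding from $\C(Y)$ to $Q$ proves the claim.

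{\it Step 2: monodromy.}
Suppose the slots are linked over $F=\ov F\supset Z$. Let $F^\sharp$ be a copy of $F$ over $k=\ov{\C(l_1)}$. Extend the derivations $\partial=\partial_{l_1}$ to $k(z)$ by letting them vanish on a transcendence basis. Let $F_1$ be the algebraic closure of the fraction field of $F\otimes_kF^\sharp\otimes_kk(z)$. The minor from Step 1 is non-zero in $F_1$, since it has a non-zero specialization. The Taylor map
$$\tau:F_1\to F_1[[u_1,\dots,u_{2n}]],\qquad \tau f=\sum_\alpha \partial^\alpha f\,\frac{u^\alpha}{\alpha!},$$
is a differential embedding.

By Weierstrass preparation, the line $\tau l_1=l_1+u$ meets $S_z$ in two points $x,\tilde x$ with coordinates in $k(z)[[u]][\sqrt h]$, where $h(0)=0$ and $dh(0)=\eta_z$. Both are points of $\tau l_1$ on $\Sigma_*$. Indeed, evaluation of the jets of $S_z$ at such a point commutes with differentiation, and is injective on polynomials in the jets of $\Sigma_*$ because its constant term is $z$. The direction is algebraically independent of these jets because the intersection is transversal.

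Work in the Puiseux field along $h=0$. The monodromy $\mu$ interchanges $x$ and $\tilde x$, and fixes the algebraically closed field $\tau F_1$. So $x$ is transcendental over $\tau F_1$. By linking, (C1) and (C2), there is a point $x'$ of $\tau l_1'$ on $\Sigma_*$ such that $(\tau F)\gen x$ and $(\tau F)\gen{x'}$ have the same algebraic closure. By Step 1 and Proposition \ref{focal}, $\mu x'=x'$. Therefore $\tilde x=\mu x$ is algebraic over $(\tau F)\gen x$.

The automorphism of $F_1$ that interchanges $F$ and $F^\sharp$ and fixes $k(z)$ acts on the coefficients of power series. It commutes with $\tau$ and fixes $x$ and $\tilde x$. So $\tilde x$ is also algebraic over $(\tau F^\sharp)\gen x$. By Proposition \ref{minimal}(a), the three fields $\tau F$, $\tau F^\sharp$, $\C(\tau l_1)\gen x$ are algebraically independent over $\C(\tau l_1)$. Hence $\tilde x$ is algebraic over $\C(\tau l_1)\gen x$, contrary to Proposition \ref{minimal}(b).
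\end{proof}

\begin{lemma}\label{one}
For a point $y$ of $l$ on a mirror of $K$, put
$$w(y)=(v-v_y)\cdot y+\sqrt{\beta(\rho_yl)},$$
where $v$ and $v_y$ are the directions of $l$ and $\rho_yl$. If $y,y'$ are siblings, then $w(y)\neq w(y')$ for every choice of the square roots.
\end{lemma}

\begin{proof}
By (C3) we may take for $y,y'$ the two nearby intersection points of lines close to a real simple tangent at which $y\cdot\nu\neq0$, where $\nu$ is the unit normal. Put $c=v\cdot\nu(y)$. Then $v_y=v-2c\nu$ and $\beta(\rho_yl)=R^2-|y|^2+(y\cdot v_y)^2$, so
$$w(y)=r+2c\,(y\cdot\nu)\Big(1-\frac{y\cdot v}{r}\Big)+O(c^2),\qquad r=\pm\sqrt{\beta(l)}\neq0 .$$
For $y'$ the same formula holds with $-c$ in place of $c$. The coefficient of $c$ is non-zero because $|y|<R$. Hence the two values differ.
\end{proof}

\subsection*{Paths with algebraic mirrors}
A {\it $K$-path} is a sequence $l_0,x_1,l_1,\dots,x_k,l_k$ in which $x_j$ is a point of $l_{j-1}$ on a mirror $\Sigma_j$ of $K$, $l_j=\rho_{x_j}l_{j-1}$ and $x_{j+1}\neq x_j$. We also require that if $\Sigma_j$ and $\Sigma_{j+1}$ are algebraic and equivalent, then their degree is at least $4$. Subpaths, reversed paths and images under automorphisms are again $K$-paths. A path is {\it algebraic} if all its mirrors are. With $v_j$ the direction of $l_j$, and with a fixed choice of the square root, put
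$$G_j=\C(l_0)\gen{x_1,\dots,x_j},\qquad w_j=\sum_{i>j}(v_{i-1}-v_i)\cdot x_i+\sqrt{\beta(l_k)} .$$

For an algebraic path with $k\geq1$, put $A_j=A(l_j)$ for $j<k$, and $A_k=B(l_k)$. Here $B$ is any of the choices allowed in Lemma \ref{pair}(a) for $\Sigma=\Sigma_k$. Let $\Gamma_{-1}=\Gal(\ov{\C(l_0)}/\C(l_0))$, and let $\Gamma_j$ be the subgroup fixing $A_0\cdots A_j$. Then $\Gamma_j$ is normal in $\Gamma_{j-1}$, and it fixes $x_{j+1}$ for $j<k$.

\begin{lemma}\label{tower}
(a) The group $\Gamma_0$ is transitive on the $K$-paths that begin with $l_0,x_1$ and have the given sequence of mirrors. If $B$ is an exit field, it is transitive on these paths together with the choices of the square roots generating $B(l_k)$.

(b) A subgroup of $\Gamma_{-1}$ that contains $\Gamma_k$ and does not fix $x_1$ contains $\Gamma_0$.
\end{lemma}

\begin{proof}
We prove three statements for all algebraic paths, by induction on $k$. In the last two, $H$ is any group with $\Gamma_k\subset H\subset\Gamma_j$.

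\begin{itemize}
\item[$(I_j)$] For $1\leq j\leq k$, let $x_j'$ be a sibling of $x_j$ in $X_{\Sigma_j}(l_{j-1})$, different from $x_{j-1}$. Define $A_j'$ like $A_j$, using $x_j'$. Then $A_{j-1}A_jA_j'$ and $A_0\cdots A_{j-1}$ are linearly disjoint over $A_{j-1}$.
\item[$(U_j)$] For $-1\leq j\leq k-1$: if $H\Gamma_{j+1}=\Gamma_j$, then $H=\Gamma_j$.
\item[$(V_j)$] For $-1\leq j\leq k-2$: if $H$ does not fix $x_{j+2}$, then $H\supset\Gamma_{j+1}$.
\end{itemize}

Statement $(I_1)$ is trivial. Suppose that $(I_j)$ fails for some $j\geq2$. As the first field is Galois over $A_{j-1}$, the intersection of the two fields is larger than $A_{j-1}$. Apply $(U_0)$ to the shorter, reversed path $l_{j-1},\dots,l_0$, with $B=A$. It shows that this intersection meets $A_{j-1}A_{j-2}$ in a field larger than $A_{j-1}$. So $A_{j-1}A_{j-2}$ and $A_{j-1}A_jA_j'$ have a non-trivial common Galois subextension. By Lemma \ref{pair}(a) its group is generated by images of transpositions, being a quotient of a product of symmetric groups. Such a quotient has a subgroup of index two. Hence there is a common quadratic subextension $E$.

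By Lemma \ref{pair}(a) again, $E=A_{j-1}(\sqrt\delta)$, where $\delta$ is a product of discriminants belonging to $\C(l_{j-1})(x_j,x_j')$. By (\ref{mono}) there is an automorphism over the latter field that moves $x_{j-1}$; this is where the requirement of degree at least $4$ is used. It preserves $E$. Thus $E$ lies in $A_{j-1}A(\rho_yl_{j-1})$ both for $y=x_{j-1}$ and for a sibling of $x_{j-1}$, contrary to Lemma \ref{pair}(a). This proves $(I_j)$.

It follows that $\Gamma_{j-1}$ induces on $A_j$ the full group described in Lemma \ref{pair}(a), which gives (a).

We prove $(U_j)$ and $(V_j)$ by descending induction on $j$. Statement $(U_{k-1})$ is trivial. Assume $(U_{j+1})$, and let $g\in H$ move $x_{j+2}$. The image of our path under $g$ has the groups $\Gamma_i'=g\Gamma_ig^{-1}$, with $\Gamma'_{j+1}=\Gamma_{j+1}$. By $(I_{j+2})$ and Lemma \ref{pair}(a),
$$\Gamma_{j+2}\Gamma'_{j+2}=\Gamma_{j+1}.$$
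So $(U_{j+1})$ for the image path, applied to the group $\Gamma_k'\Gamma_{j+2}$, gives $\Gamma_k'\Gamma_{j+2}=\Gamma_{j+1}$. Since $\Gamma_k'\subset H\cap\Gamma_{j+1}$, we can apply $(U_{j+1})$ for the original path to $H\cap\Gamma_{j+1}$. This yields $H\supset\Gamma_{j+1}$, which is $(V_j)$.

Finally, $\Gamma_j$ moves $x_{j+2}$ while $\Gamma_{j+1}$ fixes it, so $(V_j)$ implies $(U_j)$. Part (b) is $(V_{-1})$.
\end{proof}

\begin{lemma}\label{first}
Consider an algebraic $K$-path and put $\widehat G=G_k(\sqrt{\beta(l_k)})$.

(a) If $k\geq1$, then $x_1\in\C(l_0)(w_0)$.

(b) Let $z\in\widehat G$ be a point of $l_0$ on an algebraic mirror $\Sigma'$ lying in the interior of $M$. Then $k\geq1$, the mirror $\Sigma'$ is equivalent to $\Sigma_1$, and $z=x_1$ unless $\Sigma'=\Sigma_1$ is an ellipsoid.
\end{lemma}

\begin{proof}
Suppose first that $k=0$, or that $k=1$ and $\Sigma_1$ is a central sphere. Reflection in a central sphere preserves $\beta$. So $\widehat G$ is generated by the points of $l_0$ on $S_0$ and, if $k=1$, on $\Sigma_1$. Then (b) follows from (\ref{mono}). For $k=1$ and any $\Sigma_1$, (a) follows from Lemma \ref{one}.

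In the remaining cases we apply Lemma \ref{tower}. If $\Sigma_k$ is not a central sphere, take $B=B_1$. If it is, use the path shortened by one step, with $B=B_2$. In either case the last group of the tower fixes $\widehat G$, and $\Gamma_0$ is transitive on all choices of $(x_2,\dots,x_k,\sqrt{\beta(l_k)})$.

(a) Let $k\geq2$. If the stabilizer of $w_0$ moved $x_1$, it would contain $\Gamma_0$. It would then contain an element fixing $x_1,\dots,x_{k-1}$ and moving $x_k$. This element fixes $w_{k-1}$, contrary to Lemma \ref{one}.

(b) Let $H$ be the stabilizer of $z$. If $H$ moved $x_1$, it would contain both $\Gamma_0$ and the group fixing $\widehat G$. By transitivity, the product of these two groups is the stabilizer of $x_1$, which is a maximal subgroup by (\ref{mono}). So we would have $H=\Gamma_{-1}$, which is absurd. Thus $x_1\in\C(l_0)(z)$, and (b) follows from (\ref{mono}).
\end{proof}

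\subsection*{Paths with transcendental mirrors}

\begin{lemma}\label{links}
In a $K$-path, let $0\leq r<j$, let $\Sigma_j$ be transcendental, and let $\Sigma_i$ be algebraic for $r<i<j$.

(a) If $j>r+1$, an automorphism that fixes $l_r$ and moves $x_{r+1}$ carries the slot $(\Sigma_j,l_{j-1})$ to a slot not linked to it.

(b) If $r\geq1$ and $x_r$ is transcendental over a differential field $F\ni l_{r-1}$, then $(\Sigma_j,l_{j-1})$ is not linked to any slot whose line lies in $F$.
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{tower} to the path from $l_r$ to $l_{j-1}$. The Galois elements that carry the slot to a linked slot form a group containing the last group of the tower. If this group moved $x_{r+1}$, it would contain an element fixing $l_{j-2}$ and moving $x_{j-1}$. This contradicts Lemma \ref{fold}.

(b) Otherwise every automorphism over $F$ would carry the slot to a linked one. If $j=r+1$, move $x_r$ by such an automorphism and use Lemma \ref{fold}. If $j>r+1$, then by Lemma \ref{pair}(b) some automorphism over $F\gen{x_r}$ moves $x_{r+1}$, and (a) applies.
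\end{proof}

\begin{lemma}\label{trans}
In a $K$-path, if $\Sigma_j$ is transcendental, then $x_j$ is transcendental over $G_{j-1}$. If the path is not algebraic, then $w_0$ is transcendental over $\C(l_0)$.
\end{lemma}

\begin{proof}
Let $j$ be the least index for which the first assertion fails. Let $i<j$ be the largest index such that $x_j$ is algebraic over $\C(l_{j-1})\gen{x_i,\dots,x_{j-1}}$. Then $x_i$ and $x_j$ are both transcendental over $\C(l_{j-1})\gen{x_{i+1},\dots,x_{j-1}}$. So $(\Sigma_i,l_i)$ and $(\Sigma_j,l_{j-1})$ are linked slots. By Proposition \ref{minimal}(b), $i<j-1$.

Let $r\geq i$ be the last index below $j$ with $\Sigma_r$ transcendental. If $r=i$, we contradict Lemma \ref{links}(a), since automorphisms over $\C(l_i)$ fix the first slot. If $r>i$, we contradict Lemma \ref{links}(b) with $F=G_{r-1}$.

For the second assertion, let $r$ now be the last index in the whole path with $\Sigma_r$ transcendental. If $w_0$ is algebraic over $\C(l_0)$, then $w_{r-1}$ is algebraic over $G_{r-1}$. It is also algebraic over $\C(l_{r-1})\gen{x_r}$. By the first assertion and Proposition \ref{minimal}(a), it belongs to $\ov{\C(l_{r-1})}$. If $r=k$, this contradicts (C1) and Lemma \ref{one}. If $r<k$, then Lemma \ref{first}(a) gives
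$$x_{r+1}\in\C(l_r)(w_r)\subset\ov{\C(l_{r-1})}\gen{x_r},$$
contrary to Lemma \ref{pair}(b).
\end{proof}

\subsection*{End of the proof}
Regard the reflection points $x_1,\dots,x_k$ of $\gamma_K(\sigma)$ and $y_1,\dots,y_{k'}$ of $\gamma_L(\sigma)$ as germs of analytic functions of the incoming line $l_0$. They form a $K$-path and an $L$-path. To check the condition on degrees, extend the segment $[x_j,x_{j+1}]$ in both directions. The line meets $\Sigma_j$ again behind $x_j$ and $\Sigma_{j+1}$ again beyond $x_{j+1}$, so it has at least four points on $\Sigma_j\cup\Sigma_{j+1}$.

Objects belonging to the $L$-path will carry a prime. The exit point $q_1$ of $\gamma_K(q,v_0)$ satisfies $v_k\cdot q_1=\sqrt{\beta(l_k)}$. Summing the lengths of the segments gives $t_K=w_0-v_0\cdot q$. So the hypothesis says that $w_0=w_0'$.

We claim that either $k=k'=0$, or $k,k'\geq1$ and $x_1=y_1$. Note that the exceptional case in Lemma \ref{first}(b) is harmless. If both first mirrors are the same ellipsoid, then both $x_1$ and $y_1$ are the point at which $l_0$ enters it.

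\medskip
\noindent{\bf Case 1: $w_0$ is algebraic over $\C(l_0)$.} Both paths are algebraic by Lemma \ref{trans}. If, say, $k'\geq1$, then Lemma \ref{first}(a) for $L$ gives $y_1\in\C(l_0)(w_0)\subset\widehat G$. The claim follows from Lemma \ref{first}(b) for $K$.

\medskip
\noindent{\bf Case 2: $w_0$ is transcendental over $\C(l_0)$.} Since $w_0$ is algebraic over both $G_k$ and $G'_{k'}$, these fields are not algebraically independent over $\C(l_0)$. By Proposition \ref{minimal}(a), there is a least $i$ such that $\Sigma_i'$ is transcendental and $y_i$ is algebraic over $G_kG'_{i-1}$. For this $i$, the fields $G_k$ and $G'_{i-1}$ are algebraically independent over $\C(l_0)$.

Let $j$ be least such that $y_i$ is algebraic over $G_jG'_{i-1}$. By Lemma \ref{trans}, $j\geq1$. Both $x_j$ and $y_i$ are transcendental over $G_{j-1}G'_{i-1}$, so the slots $(\Sigma_j,l_{j-1})$ and $(\Sigma_i',l'_{i-1})$ are linked.

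Suppose that some $\Sigma_r$ with $r<j$ is transcendental, and take the last such $r$. By Lemma \ref{trans} and the independence just noted, $x_r$ is transcendental over $G_{r-1}G'_{i-1}$. This contradicts Lemma \ref{links}(b). Similarly, if $r<i$ is the last index with $\Sigma'_r$ transcendental, then $y_r$ is transcendental over $G_kG'_{r-1}$ by the choice of $i$, and we get the same contradiction. So both paths are algebraic before these two slots.

If $i=j=1$, then $x_1=y_1$ by Proposition \ref{minimal}(b). Let $j\geq2$; the case $i\geq2$ is symmetric. An automorphism over $G'_{i-1}$ fixes the second slot, so by Lemma \ref{links}(a) it fixes $x_1$. Hence $x_1\in G'_{i-1}$. The claim now follows from Lemma \ref{first}(b), applied to the algebraic $L$-path with points $y_1,\dots,y_{i-1}$.

\medskip
If $x_1=y_1$, then the first mirrors have a common open piece and therefore coincide. Hence $l_1=l_1'$ and $w_1=w_1'$, and the claim applies again to the paths starting from $l_1$. By induction, $k=k'$, $x_j=y_j$ and $\Sigma_j=\Sigma_j'$ for all $j$. \qed

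\section{On global data and scattering lengths}

Here we prove Theorem \ref{main}. A simply reflecting ray is {\it non-degenerate} if the map from incoming lines to $(\omega,\theta)$ is a local diffeomorphism at it. For analytic obstacles this is automatic almost everywhere.

\begin{proposition}\label{nondeg}
Almost every simply reflecting trajectory that meets $K$ is non-degenerate.
\end{proposition}

\begin{proof}
We first show that all $K$-paths with given $l_0$ and given mirrors are conjugate over $\C(l_0)$. We match them from left to right. At a transcendental mirror, use Lemma \ref{trans} and (C1). For an initial block of algebraic mirrors, use (\ref{mono}) and Lemma \ref{tower}(a).

Now consider a block of algebraic mirrors following a transcendental $\Sigma_r$. Let $N$ be the group induced on $\ov{\C(l_r)}$ by the automorphisms over $\ov{G_{r-1}}\gen{x_r}$. The elements of the latter field algebraic over $\C(l_r)\gen{x_r}$ form the Galois extension $\ov{\C(l_{r-1})}\gen{x_r}$. Together with (C1), this shows that $N$ is normal in $\Gal(\ov{\C(l_r)}/\C(l_r))$. By Lemma \ref{pair}(b), $N$ moves $x_{r+1}$, so it is transitive on $X_{\Sigma_{r+1}}(l_r)$. By Lemma \ref{tower}, the product of $N$ with the last group of the tower is transitive on all choices of the block. Hence so is $N$.

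It remains to find, for given $\Sigma_1,\dots,\Sigma_k$, one path for which the Jacobian of $(v_0,v_k)$ with respect to $l_0$ is non-zero. For $\omega\neq\theta$, maximize (\ref{soj}) over $\Sigma_1\times\dots\times\Sigma_k$. The function is convex in each $x_j$. At a maximum, consecutive points are distinct, since otherwise a displacement in one of two opposite tangent directions would increase it. The gradient in $x_j$ is normal to $\Sigma_j$. It is non-zero, since otherwise all of $\Sigma_j$ would lie in the set of minima in $x_j$, which is contained in a line.

We obtain a broken line with directions $\omega,\theta$ that reflects transversally at the given mirrors, although it may pass through $K$. Such broken lines form a manifold of dimension $2n$, locally parametrized by $l_0$. By Sard's theorem the Jacobian is non-zero at one of them. Therefore it is a non-zero analytic germ for every path with these mirrors.
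\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The set of $\sigma$ for which both trajectories are simply reflecting is open and has full measure (see \cite{PS}). On it $t_K-t_L$ is analytic. So on each connected component this function either vanishes identically or vanishes only on a null set. In the first case Theorem \ref{local} applies. The common reflection points fill open pieces of the mirrors, so these mirrors, and the bodies that they bound, are common to $K$ and $L$.

(b) Suppose that $K$ and $L$ have almost the same SLS. We use the following result (\cite{St1}; see also \cite{PS}): if no line has contact of infinite order with the boundary, then for almost all $(\omega,\theta)$ every generalized ray with these directions is simply reflecting. Compact analytic boundaries satisfy the hypothesis. By Sard's theorem these rays are also non-degenerate for almost all $(\omega,\theta)$. So, off a null set, the SLS consists of countably many analytic local branches $T(\omega,\theta)$.

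By Proposition \ref{nondeg}, almost every ray meeting $K$ lies on such a branch for $K$. Near almost every one of its points, this branch coincides with a branch for $L$. By (\ref{soj}) we have $dT=x_1\cdot d\omega-x_k\cdot d\theta$. Hence a branch determines the incoming and outgoing lines, and with them the travelling time. Thus $t_K=t_L$ for almost all rays meeting $K$, and by symmetry for almost all rays meeting $L$. For the other rays the equality is obvious.

Under either hypothesis, (a) now gives $\gamma_K=\gamma_L$ almost everywhere. If $\trapk$ has measure zero, then by invariance of the Liouville measure these common trajectories are dense in $\Omega_K\cap M$, and their reflection points are dense in $\partial K$. So $\Omega_K\subset\Omega_L$ and $\partial K\subset\partial L$. Therefore $\R^d\setminus K$ is open and closed in the connected set $\R^d\setminus L$, and $K=L$.
\end{proof}

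\section{Appendix}

Here we prove Proposition \ref{test}. A line in $\Lambda$ is an {\it oblique common tangent} if it is tangent to $\Sigma_*$ at $x$ and to $\Sigma$ at $y\neq x$, and the unit normals $\nu_*$ and $\nu$ at these points are neither parallel nor orthogonal.

\medskip
\noindent{\bf Step 1.} {\it There are test configurations arbitrarily close to any oblique common tangent at which both tangencies are simple.}

Near this line, let $h_*$ and $h$ be defining functions of the tangent lines to $\Sigma_*$ and to $\Sigma$. Take a nearby line $l_0$ with direction $v$ through a point $y\in\Sigma$, and put $c=v\cdot\nu(y)$. Let $l_1=\rho_yl_0$, let $y'$ be the other nearby point of $l_1$ on $\Sigma$, and let $l_2=\rho_{y'}l_1$. Up to $O(c^2)$, the line $l_r$ passes through $y$ with direction $v-2rc\nu$. Since $x\neq y$ and $\nu_*\cdot\nu\neq0$, for $r=1,2$ we have
$$h_*(l_r)=h_*(l_0)+c\cdot(\mbox{unit}),\qquad h(l_r)=c^2\cdot(\mbox{unit}).$$
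The differentials $dh$ and $dh_*$ are independent. So, when $h_*(l_0)=0$, the line $l_r$ runs over a smooth hypersurface $h=g\,h_*^2$, where $g$ is a unit. Its conormal is
$$dh-2gh_*\,dh_*+O(h_*^2).$$
Here $dh$ is within $O(h_*^2)$ of a matrix of rank one. At the common tangent, $dh$ and $dh_*$ have rank one, with different points of tangency and non-parallel normals. Hence some $2\times2$ minor of the conormal has exact order $h_*$. For small $c\neq0$ we obtain a test configuration with $l=l_1$.

\medskip
\noindent{\bf Step 2.} {\it Distinct mirrors $\Sigma_*,\Sigma$ of $K$ have a real oblique common tangent.}

Their convex hulls differ, since the extreme points lie on the mirrors. The assertion is symmetric, so we may assume that $\Sigma$ is not contained in the convex hull $D$ of $\Sigma_*$. A {\it face} of $D$ is its intersection with a supporting hyperplane. Every face contains a point of $\Sigma_*$. Each point of $\partial D$ has a unique supporting hyperplane, because it is a convex combination of points of $\Sigma_*$ at which any such hyperplane is tangent.

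Let $y_1\in\Sigma$ be a point farthest from $D$, and let $W$ be its component in $\Sigma\setminus D$. With $\nu$ the outward normal, put
$$\psi(y)=\min_{p\in D}\,(y-p)\cdot\nu(y).$$
Then $\psi(y_1)>0$. We claim that $\psi<0$ somewhere on $W$.

Suppose not. The hypersurface $W$ divides the simply connected set $\R^d\setminus D$ into a bounded part $O$ and an unbounded part, and $\nu$ points out of $O$. Rays from interior points of $D$ can cross $W$ only outwards. So for $y\in W$, the interior of the convex hull of $D\cup\{y\}$ lies in $D\cup O$. Let $V$ be the set of points of $\partial D$ interior to $D\cup O$. It is open in $\partial D$, and its boundary lies in $\ov W\subset\Sigma$.

If the hyperplane of a face has a point of $W$ strictly on its outer side, then the whole face lies in $V$. This applies to the face nearest to $y_1$. It also applies to the face of any $q\in V$, since the normal ray from $q$ must meet $W$. So $V$ is a non-empty union of faces. If $q$ were a boundary point of $V$, then taking limits would give a point of $\Sigma_*\cap\ov V$ in the face of $q$. That point is not in $V$, so it lies on $\Sigma$, which is impossible. Hence $V=\partial D$, and $W=\Sigma$ encloses $\Sigma_*$. This contradiction proves the claim.

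Choose $y\in W$ with $\psi(y)<0$, close to a zero of $\psi$. The tangent hyperplane $\Pi$ of $\Sigma$ at $y$ meets $\Sigma_*$, and $\nu_*$ is close to $\nu(y)$ along $\Pi\cap\Sigma_*$. We may assume that the intersection is transversal. Otherwise there would be an analytic choice of a point of tangency $x(y)\in\Sigma_*$ on an open subset of $\Sigma$. Differentiating $(y-x)\cdot\nu=0$ would give $(y-x)\cdot d\nu=0$, and so $x=y$ wherever $II$ is non-degenerate.

Since $y\notin D$ and $\dim\Pi\geq2$, some hyperplane of $\Pi$ through $y$ supports $\Pi\cap\Sigma_*$, say at $x$. The line through $x$ and $y$ is an oblique common tangent.

\medskip
\noindent{\bf Step 3.} {\it Both tangencies can be made simple by an arbitrarily small complex perturbation.}

Near $(x,y)$, the pairs spanning a common tangent are defined by two holomorphic equations. Take an irreducible component through $(x,y)$; its dimension is at least $2n-2$. It maps finitely to $\Lambda$, because a mirror contains no real line. Describe variations of a line by normal Jacobi fields $J$. At a generic point, the variations within our family form a space of dimension at least $2n-2$, and satisfy
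$$\nu_*\cdot J(x)=0,\qquad\nu\cdot J(y)=0 .$$
These equations are independent, so all their solutions occur.

Suppose that the tangency at $x$ is nowhere simple on the component. Differentiating $\nu_*\cdot v=0$ then shows that $J(x)=0$ implies $\nu_*\cdot J'=0$. This fails for a field with $J(x)=0$ and with $J'$ orthogonal to $\nu$ but not to $\nu_*$. The same argument applies at $y$. Steps 1--3 prove (a) for $\Sigma_*\neq\Sigma$.

\medskip
\noindent{\bf Step 4.} {\it The case $\Sigma_*=\Sigma$, not an ellipsoid.}

We use the theorem of Maschke, Pick and Berwald (see \cite{NSa}): a hypersurface with non-degenerate $II$ is a quadric if, at every point, the cubic term of its Taylor expansion over the tangent hyperplane is divisible by $II$. So there is a real non-umbilic point where $II$ is definite and does not divide the cubic term. At this point there is a complex unit tangent vector annihilating $II$ but not the cubic term.

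Take this vector as the first axis of complex orthonormal coordinates $(s,\xi,z)\in\C\times\C^{n-1}\times\C$. Then $\Sigma$ is given by
$$z=\gamma s^3+s\,(e\cdot\xi)+O(|\xi|^2+|s|^2|\xi|+|s|^4),\qquad\gamma\neq0,\ e\neq0 .$$
Rescale $(s,\xi,z)$ by $(\epsilon,\epsilon^2,\epsilon^3)$. The hypersurface and the reflection law depend holomorphically on $\epsilon$, and focality is invariant under affine maps. For $\epsilon=0$ the hypersurface is $z=\phi(s,\xi)=\gamma s^3+s\,(e\cdot\xi)$. In this limit, reflection preserves the projection $\xi=\alpha s+\zeta$ of a line. It replaces the slope $dz/ds$ by $2\,d\phi/ds-dz/ds$, where $\phi$ is differentiated along that projection. By the implicit function theorem it is enough to find a test configuration for $\epsilon=0$.

Along the projected line, $\phi$ equals $\gamma u^3$ plus an affine function of $u$, where $u=s+(e\cdot\alpha)/3\gamma$. Subtract the affine function and divide by $\gamma$. The tangent $l_0$ to the cubic at $u=t\neq0$ meets it again at $u=-2t$. The line reflected there is
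$$l_1:\ z=21t^2u+34t^3 .$$
It meets the cubic transversally at $-2t$ and at $(1\pm3\sqrt2)t$. Reflect it at $u_1=(1+3\sqrt2)t$ to obtain a line $l_2$ of slope $6u_1^2-21t^2\neq0$. The tangents through this point have slopes $3u_1^2$ and $3u_1^2/4$, so $l_2$ is not tangent to the cubic.

In the original limit coordinates, each of $l_1,l_2$ thus runs over a hypersurface of lines
$$\xi=\alpha s+\zeta,\qquad z=\phi(s,\xi)-\gamma(u^3-pt^2u-qt^3),$$
with parameters $(\alpha,\zeta,t)$ and constants $p\neq0$ and $q$ satisfying $27q^2\neq4p^3$. The conormal is focal at a finite point only if, for fixed $(s,\xi)$, the value of $z$ is stationary in $t$ and $\alpha$. This means $2pu+3qt=0$ and $3u^2=pt^2$, which imply $27q^2=4p^3$. It is focal at infinity only if the slope is stationary in $t$, that is, if $p=0$. Neither occurs, and (a) is proved.

\medskip
\noindent{\bf Step 5.} {\it Proof of (b).}

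For $y\in\Sigma$ consider the positive definite form
$$\beta_y(v)=(y\cdot v)^2+(R^2-|y|^2)\,v\cdot v$$
on $T_y\Sigma$. Up to a factor, it is the hyperbolic metric in the Klein model on $M$. Suppose that at some $y$ with $y\cdot\nu\neq0$ and $II\neq0$ it is proportional neither to $v\cdot v$ nor to $II$. All three forms are real, so there is a complex unit tangent vector $v$ with $\beta_y(v)=0$ and $II(v,v)\neq0$. The corresponding line is simply tangent to $S_0$ at a point $x\neq y$. The product of the unit normals is $(y\cdot\nu)/R\notin\{0,\pm1\}$, so Step 1 applies.

Otherwise one of the two proportionalities holds identically. The first makes $\Sigma$ a central sphere. The second makes it totally umbilic in hyperbolic space, since the conformal class of $II$ is projectively invariant. Being compact, $\Sigma$ is then a hyperbolic sphere. In both cases its equation is $x\cdot x+\lambda(x)^2=R^2$ with $\lambda$ affine.

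Let $e=\nabla\lambda\neq0$. The normal is $N(y)=y+\lambda(y)e$, and a line through $y\in\Sigma$ has $\beta=(y\cdot v)^2+\lambda(y)^2$. Put $c=N(y)\cdot v$, $\lambda=\lambda(y)$ and $\epsilon=e\cdot v$. Near a generic complex pair $(y,v)$ with $c=\lambda=0$, the functions $c,\lambda$ are part of a coordinate system and $\epsilon(1+\epsilon^2)\neq0$. The second point of the line is $y'=y-2cv/(1+\epsilon^2)$. Writing $\lambda'=\lambda-2c\epsilon/(1+\epsilon^2)$, we find, up to terms of third order in $(c,\lambda)$,
\begin{align*}
\beta(\rho_yl)&=(c+\epsilon\lambda)^2+\lambda^2=(1+\epsilon^2)\lambda^2+2\epsilon c\lambda+c^2,\\
\beta(\rho_{y'}l)&=(c-\epsilon\lambda')^2+\lambda'^2=(1+\epsilon^2)\lambda^2-6\epsilon c\lambda+\frac{1+9\epsilon^2}{1+\epsilon^2}\,c^2 .
\end{align*}
The first quadratic form has distinct linear factors, and the second is not proportional to it. Hence their product is not a square, and neither is $\beta(\rho_yl)\beta(\rho_{y'}l)$. \qed

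\end{document}
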